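# Meanfield laws for the coercive field of a fluctuating Ising ferromagnet: exact results on the Bethe lattice

Claude

*Autonomous unpublished manuscript*

**Abstract:** Dynamic hysteresis is studied for the nearest neighbour kinetic Ising model on the Bethe lattice, with all thermal fluctuations retained and no closure approximation. The low frequency behaviour of the coercive field is proved for every coordination number $z\ge3$ and every temperature. Below $T_c$ the coercive field tends to a positive limit, with a correction proportional to $f^{2/3}$. It is proportional to $f^{3/5}$ at $T_c$ and to $f$ above $T_c$. All three amplitudes are expressed exactly through equilibrium quantities.

**Keywords:** Ising model, Hysteresis, Bethe lattice, Spinodal

**PACS Numbers:** 05.50.+q, 75.60.Ej

## I. Introduction

A ferromagnet in a field of frequency $f$ reverses its magnetisation only when the field has reached a coercive value $h_c(f)$. Acharyya [1] compared two numerical determinations of $h_c$ below the critical temperature. Monte Carlo data on the square lattice were fitted by $f^{0.33}$, whereas the meanfield equation gave a nonzero limit as $f\to0$. The difference was attributed to thermal fluctuations, which the meanfield equation omits.

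The theory now available is of two kinds.

(i) For one collective variable, Jung, Gray, Roy and Mandel [2] obtained an $f^{2/3}$ correction to the static limit by means of Airy functions. The critical case is treated in [3] and the Curie–Weiss model in [4]. Noise has been added to such descriptions, rigorously in [5,6] and through scaling arguments and numerics in [7,8].

(ii) For short range models on $\mathbb Z^d$, nucleation theory predicts $h_c\sim|\ln f|^{-1/(d-1)}$ [9], so that fitted powers are effective exponents [10]. For $d=2$ the underlying lifetime in a constant field is known rigorously [11].

Experiments on thin films give widely varying exponents; see the review [12].

The Bethe lattice lies between these two cases. Its interaction is of short range, and every spin is noisy. Its Gibbs states nevertheless coexist in a nonzero field [13], which suggests a nonzero static coercivity. Its hysteresis has been solved at zero temperature with random fields [14]. At positive temperature the equations of motion do not close, and the dynamics has been treated by approximate closures [15] and by simulation [16]. I know of no earlier proof of a sharp frequency law for a short range Ising model at or below $T_c$.

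Here such laws are proved on the Bethe lattice. The main step shows that, near the spinodal and near the critical point, the infinite system obeys an asymptotically exact scalar equation. Section II defines the model. Section III states and proves the results, and section IV discusses them.

## II. The model and its equilibrium states

### *(a) Heat-bath dynamics*

Spins $\sigma_v=\pm1$ with unit coupling occupy the infinite tree of degree $z=b+1\ge3$. Put $\beta=1/T$. Each spin is refreshed at rate one, and becomes $+1$ with probability

$$p_v^h=\tfrac12(1+\bar\sigma_v),\qquad \bar\sigma_v=\tanh\beta\Big(h+\sum_{w\sim v}\sigma_w\Big).$$

This is the rule of [1] in continuous time. The field is $h(t)=h_0\sin(2\pi ft)$, and $m(t)$ is the mean spin at a fixed site $o$. For an all-up start, $m(t)$ is also the magnetisation of a random $z$-regular graph in the limit of infinite size.

Let $\nabla_vF$ be the value of $F$ with $\sigma_v=+1$ minus its value with $\sigma_v=-1$. The generator is

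$$L_hF=\sum_v\big(p^h_v-1_{\{\sigma_v=1\}}\big)\nabla_vF .$$

Let $\mathcal D$ be the class of continuous $F$ with $\sum_v\|\nabla_vF\|_\infty<\infty$. Freezing distant spins approximates such an $F$ by local functions, both uniformly and in this seminorm. The evolution operators $P_{s,t}$ preserve $\mathcal D$ and preserve increasing functions. The law of the process is stochastically increasing in the field and in the initial state [17]. Stochastic order is written $\preceq$.

### *(b) Bethe states*

Put $\rho=\tanh\beta$ and

$$\theta(x)=\operatorname{artanh}(\rho\tanh x),\qquad H(x)=T[x-b\theta(x)],\qquad M(x)=\tanh(x+\theta(x)).$$

Then $0<\theta'\le\rho$. Let $\mu_x$ be the Markov chain on the tree in which the root has mean $M(x)$, and a child of a spin $s$ has conditional mean $\tanh(x+\beta s)$. It does not depend on the root, it increases with $x$, and it is a Gibbs state in the field $H(x)$ [13]. The critical temperature is given by $b\rho=1$.

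For $T<T_c$, the function $H$ increases on $(-\infty,x_s]$ to a local maximum $h_s>0$, where

$$x_s<0,\qquad \cosh2x_s=b\sinh2\beta-\cosh2\beta .$$

The equation $H(x)=h_s$ has one other root, $x_+>0$. For $x\le x_s$, $\mu_x$ is the state obtained with minus boundary conditions. For $T\ge T_c$ the Gibbs state is unique.

Set $(x_*,h_*)=(x_s,h_s)$ if $T<T_c$, and $(x_*,h_*)=(0,0)$ otherwise. Write $\mu_*=\mu_{x_*}$. For $T\le T_c$ one has $b\theta'(x_*)=1$ and $H(x_*+y)=h_*+H_k(y)+O(|y|^{k+1})$, where

$$\begin{aligned}
T<T_c:&\quad k=2,\quad H_2(y)=-ay^2,\quad a=\frac{T|\sinh2x_s|}{b\sinh2\beta},\\
T=T_c:&\quad k=3,\quad H_3(y)=ay^3,\quad a=\tfrac13T_c(1-b^{-2}).
\end{aligned}$$

Let $P_t$ be the semigroup in the constant field $h_*$. The equilibrium response of the magnetisation to a field pulse applied a time $t$ earlier is

$$R(t)=\sum_v\mu_*\big(\partial_hp_v^{h_*}\,\nabla_vP_t\sigma_o\big).\tag{1}$$

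### *(c) Quoted results*

Besides standard inequalities, three results are used.

**(Q1)** [18, Theorem 1.2] Consider the heat-bath dynamics on a finite complete $b$-ary tree with plus (or minus) boundary. At every temperature and field, its logarithmic Sobolev constant is bounded below uniformly in the depth.

**(Q2)** [19] A *factor of i.i.d.* is an equivariant function of independent random labels on the sites. For a real factor of i.i.d. with finite variance, indexed by sites or by directed edges, the correlation at distance $n\ge1$ is at most $Cnb^{-n/2}$, with $C$ depending only on $b$.

**(Q3)** [20] For monotone dynamics started from all plus, omitting updates according to a fixed schedule can only raise the law stochastically.

## III. Results

### *(a) The coercive field*

Let $\lambda=2\pi f\sqrt{h_0^2-h_*^2}$ be the sweep rate at $h=h_*$.

**Theorem.** *Fix $z\ge3$, $T>0$ and $h_0>h_*$. For small $f$, the magnetisation changes sign in every half-period running from a minimum of $h$ to the next maximum. Let $h_c$ be the field at any zero of $m$ in such a half-period. As $f\to0$, uniformly in the initial configuration and in the half-period,*

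$$h_c=h_s+(\alpha+o(1))\Big(\frac{\lambda^2}{a\gamma^2}\Big)^{1/3}\qquad(T<T_c),\tag{2}$$

$$h_c=(S_0+o(1))\Big(\frac{\lambda^3}{a\gamma^3}\Big)^{1/5}\qquad(T=T_c),\tag{3}$$

$$h_c=(1+o(1))\,\lambda\,\frac{\int_0^\infty tR(t)\,dt}{\int_0^\infty R(t)\,dt}\qquad(T>T_c).\tag{4}$$

*Here $-\alpha=-2.338\ldots$ is the first zero of the Airy function $\mathrm{Ai}$. The number $S_0>0$ is the zero of the unique solution of $dY/dS=S-Y^3$ defined on the whole real line. For $T\le T_c$, the response $R$ decreases to a positive limit, and*

$$\gamma=R(\infty)/M'(x_*).$$

Falling half-periods follow by spin reversal. Subsections (b)–(e) derive the scalar equation, and (f)–(g) apply it. The constants $C,c>0$ may change from line to line and never depend on $f$.

### *(b) Comparison with scalar equations*

Root the tree. For a site $u$ with parent $\hat u$, let $\mathbb T_u$ be its subtree, and let $\mathcal F_u$ be generated by the spins outside $\mathbb T_u$. With $\mu=\mu_x$, put

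$$\xi_u=\sigma_u-\tanh(x+\beta\sigma_{\hat u}),\qquad
\Delta_uF=\mu(F|\mathcal F_u,\sigma_u=1)-\mu(F|\mathcal F_u,\sigma_u=-1).$$

Let $F$ depend on $\sigma_{\hat u}$ and on finitely many spins in $\mathbb T_u$. Revealing these spins in breadth-first order gives the pointwise identity

$$F-\mu(F|\sigma_{\hat u})=\sum_{v\in\mathbb T_u}w_v\xi_v .\tag{5}$$

Here $w_v$ is the conditional mean of $\frac12\Delta_vF$ given the earlier spins, so it is $\mathcal F_v$-measurable.

Define cavity fields by summing over the children $i$ of $u$:

$$X_1^u=\beta H(x)+\beta\sum_i\sigma_i,\qquad X^u_{n+1}=\beta H(x)+\sum_i\theta(X_n^i),\qquad G_n^u=\tanh(\beta\sigma_{\hat u}+X_n^u).$$

Thus $G_n^u$ is the Gibbs mean of $\sigma_u$ given the spins outside the first $n$ levels of $\mathbb T_u$. The fields are uniformly bounded. Flipping one spin at depth $n$ changes $X_n^u$ by at most $2\beta\rho^{n-1}$.

**Lemma 1.** *If $b\theta'(x)\le1$, there is $\kappa\in[\rho,1)$ such that $\mu(|X_n^u-x|^q\,|\,\sigma_u)\le C_q\kappa^{qn}$ for all integers $q,n\ge1$.*

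*Proof.* The first step is the coupling argument of [18]. The chains below $\sigma_u=\pm1$ can be coupled so that each spin at depth $n$ disagrees with probability $\theta'(x)^n$. Hence

$$\operatorname{Var}(G_n^u|\sigma_{\hat u})=\operatorname{Cov}(G_n^u,\sigma_u|\sigma_{\hat u})\le C\rho^n(b\theta'(x))^n\le C\rho^n .$$

Let $K_q(n)$ be the moment in the statement, maximised over $\sigma_u$. Since $\mu(G^u_n|\sigma_{\hat u})=\tanh(x+\beta\sigma_{\hat u})$, it follows that $K_1(n)\le C\rho^{n/2}$.

Next, $|X_{n+1}^u-x|\le\rho\sum_i|X_n^i-x|$, and the summands are independent given $\sigma_u$. Therefore

$$K_q(n+1)\le b\rho^qK_q(n)+C_q\max\prod_jK_{q_j}(n),$$

where the maximum is over partitions of $q$ into at least two positive parts. Choose $q_0\ge2$ with $b\rho^{q_0/2}\le1$, and put $\kappa=\rho^{1/(2q_0)}$. For $q\le q_0$ the claim follows from $K_q\le C_qK_1$. For $q>q_0$ it follows by induction on $q$, because $b\rho^q<\kappa^q$. ∎

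Write $\mu_x'(F)=d\mu_x(F)/dx$.

**Lemma 2.** *The following hold on an open set $U\supset\{x:b\theta'(x)\le1\}$, with locally uniform constants. For local $F$ and $1\le q\le\infty$,*

$$\sum_{v\in\mathbb T_u}\|\Delta_vF\|_{L^q(\mu)}\le C\sum_{v\in\mathbb T_u}\|\nabla_vF\|_{L^q(\mu)}.\tag{6}$$

*For $F\in\mathcal D$, the function $\mu_x(F)$ is continuously differentiable in $x$. If $F$ is also increasing, then*

$$c\sum_v\mu_x(\nabla_vF)\le\mu_x'(F)\le C\sum_v\mu_x(\nabla_vF).\tag{7}$$

*Proof.* Applying (5) to $G_n^u$ gives $\xi_u=(\sigma_u-G_n^u)+\sum_vw_v\xi_v$. A site $v$ at depth $j<n$ affects $G_n^u$ only through $X^v_{n-j}$, with Lipschitz constant $\rho^j$. By Lemma 1, for $0\le j\le n$,

$$\alpha_j:=\max_{v\text{ at depth }j}\|w_v\|_\infty\le C\rho^j\kappa^{n-j}.$$

So $\sum_j\alpha_j$ is as small as desired for a large fixed $n$. By continuity it stays small for nearby $x$.

Multiply the identity by $F$ and condition on $\mathcal F_u$, using

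$$\mu(F\xi_v|\mathcal F_v)=\tfrac12\operatorname{Var}(\sigma_v|\sigma_{\hat v})\,\Delta_vF .$$

Given the spins outside the first $n$ levels, $\sigma_u-G_n^u$ has mean zero. Its contribution is therefore bounded by the oscillation of $F$ on those levels, where all configurations have probability bounded below. This yields

$$c|\Delta_uF|\le C_n\sum_{v\text{ at depth}<n}\mu\big(|\nabla_vF|\,\big|\,\mathcal F_u\big)+\sum_{j=0}^n\alpha_j\sum_{v\text{ at depth }j}\mu\big(|\Delta_vF|\,\big|\,\mathcal F_u\big).$$

Take norms and sum over all sites of a subtree. The sums are finite, and a site has at most one ancestor at each height. The last term can thus be absorbed on the left, which proves (6).

For (7), place the root $r$ so that a local $F$ is supported in $\mathbb T_u$ for a child $u$ of $r$. Differentiating the transition probabilities gives

$$\mu_x'(F)=\sum_{v\in\mathbb T_u}\mu(F\xi_v)+(1+\theta'(x))\operatorname{Cov}(F,\sigma_r).$$

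The covariance is a bounded positive multiple of $\Delta_uF$. So (6) with $q=1$ bounds $|\mu'_x(F)|$ by $C\sum_v\mu(|\nabla_vF|)$. For increasing $F$, monotone coupling of the descendants gives

$$\Delta_vF\ge\mu(\nabla_vF|\mathcal F_v,\sigma_v=-1),$$

and the lower bound follows. Approximation extends these statements to $\mathcal D$. ∎

**Lemma 3.** *For a bounded field and a compact interval in $U$ there are constants $0<g_-\le g_+$ with the following property. Let $\nu_t$ be the law of the process, and let $x(t)$ be a $C^1$ path in the interval.*

- *If $\nu_0\preceq\mu_{x(0)}$ and $\dot x\ge\max_\pm g_\pm[h-H(x)]$, then $\nu_t\preceq\mu_{x(t)}$.*
- *If $\nu_0\succeq\mu_{x(0)}$ and $\dot x\le\min_\pm g_\pm[h-H(x)]$, then $\nu_t\succeq\mu_{x(t)}$.*

*Proof.* Let $F$ be local and increasing, and put $F_s=P_{s,t}F$. Since $\mu_x(L_{H(x)}F_s)=0$,

$$\frac d{ds}\mu_{x(s)}(F_s)=\dot x\,\mu'_x(F_s)-\sum_v\mu_x\big([p_v^{h(s)}-p_v^{H(x)}]\nabla_vF_s\big).$$

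By (7), the sum equals $g\,[h-H(x)]\,\mu_x'(F_s)$ for some $g\in[g_-,g_+]$. So the derivative has the required sign, and integration over $[0,t]$ finishes the proof. ∎

Such paths are called supersolutions and subsolutions respectively.

### *(c) The equilibrium response*

Differentiating $\mu_x(L_{H(x)}P_t\sigma_o)=0$ at $x_*$ gives

$$\frac d{dt}\mu'_{x_*}(P_t\sigma_o)=-H'(x_*)R(t).\tag{8}$$

By (1) and (7), $R(t)$ is comparable to $\mu'_{x_*}(P_t\sigma_o)$. Hence both decay exponentially when $T>T_c$.

**Lemma 4.** *For $T\le T_c$ one has $\mu_{x_*}'(P_t\sigma_o)=M'(x_*)$, and $R$ decreases to a positive limit. Moreover,*

$$\sup_t\sum_v\|\nabla_vP_t\sigma_o\|_{L^5(\mu_*)}<\infty .\tag{9}$$

*Proof.* The first claim is (8) with $H'(x_*)=0$. It implies $c\le R(t)\le C$.

Put $c_v=p_v(1-p_v)$, so that $\partial_hp_v=2\beta c_v$. The Dirichlet form is $\mathcal E(F,G)=\sum_v\mu_*(c_v\nabla_vF\nabla_vG)$. Reversibility and the symmetry of the tree give

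$$R(t+s)=\beta\sum_v\mathcal E(P_s\sigma_v,P_t\sigma_o)=\beta\mu_*(c_oA_sA_t),\qquad A_t=\sum_v\nabla_oP_t\sigma_v .$$

By Cauchy–Schwarz, $R$ is log-convex. Being bounded, it is nonincreasing.

For (9), let $e_v=\nabla_vP_t\sigma_o\ge0$. Let $L^v$ be the generator with $\sigma_v$ frozen at $-1$. Applying $\nabla_v$ to the backward equation gives

$$\partial_te_v=L^ve_v-e_v+\sum_{u\sim v}(\nabla_vp_u)\,e_u|_{\sigma_v=1}.$$

The measure $\mu_*(\cdot|\sigma_v=-1)$ is a product of $z$ minus states on rooted trees, each with a bounded perturbation at its root. By (Q1) it satisfies a logarithmic Sobolev inequality.

Let $N_v$ and $I_v$ be the $L^5$ and $L^1$ norms of $e_v$ in this measure. They are comparable to the norms in $\mu_*$. The Stroock–Varopoulos, logarithmic Sobolev and Jensen inequalities give in turn

$$-\langle e_v^4\,L^ve_v\rangle\ge c\,\mathcal E^v(e_v^{5/2},e_v^{5/2})\ge c\operatorname{Ent}(e_v^5)\ge cN_v^5\ln(N_v/I_v),$$

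where $\mathcal E^v$ is the Dirichlet form of $L^v$. Therefore

$$\dot N_v\le-cN_v\ln(N_v/I_v)+C\sum_{u\sim v}N_u .$$

Use $N\ln(N/I)\ge AN-e^AI$ with a large constant $A$, and sum over $v$. This gives

$$\frac d{dt}\sum_vN_v\le-\sum_vN_v+C\sum_vI_v .$$

The last sum is bounded by (7) and the first claim. ∎

### *(d) Dissipation*

Let $T\le T_c$. Call an evolution $\nu_t$ *regular* if the field is $C^1$ and $\nu_0=\mu_{x_0}$, with $x_0<x_s$ when $T<T_c$. This initial state is the monotone limit of the dynamics started from all minus in the remote past. Hence every $\nu_t$ is a factor of i.i.d.

Define $x(t)$ by $M(x(t))=\nu_t(\sigma_o)=m(t)$, and put

$$\delta(t)=\big\|\nu_t(\sigma_o|\text{all other spins})-\bar\sigma_o\big\|_{L^2(\nu_t)},\qquad B(t)=\beta\int_0^t[h-H(x)]\,dm .$$

**Lemma 5.** *A regular evolution satisfies $\int_0^t\delta^2\le B(t)$. If $x(t)$ lies in a fixed compact set, then for every $n$ and every event $E$ determined by a ball of radius $n$,*

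$$\nu_t(E)\le C\mu_{x(t)}(E)+Cb^{2n}B(t).\tag{10}$$

*Proof.* The method is Holley's free energy argument [21], applied on finite graphs as in [22].

Attach $z$ half-edges to each of $N$ sites, and pair them uniformly to form a graph $\mathsf G$. Put

$$W(\mathsf G,\sigma)=\mathbb P(\mathsf G)\exp\Big(\beta\sum_{\text{edges}}\sigma_u\sigma_v\Big).$$

Let $\pi$ be the empirical law of the two spins on an oriented edge, with one-spin marginal $\pi_1$. By Stirling's formula, the total weight of a value of $\pi$ is $\exp(-N\Phi(\pi)+O(\ln N))$. Here

$$\Phi(\pi)=b\,\mathsf S(\pi_1)-\tfrac z2\big[\mathsf S(\pi)+\beta\pi(\sigma\sigma')\big],$$

and $\mathsf S$ is Shannon entropy. The edge law of $\mu_x$ is $\pi_x\propto e^{\beta ss'+x(s+s')}$. For $\pi$ with mean spin $M(x)$, direct calculation gives

$$\Phi(\pi)=\Phi(\pi_x)+\tfrac z2\operatorname{Ent}(\pi|\pi_x),\qquad d\Phi(\pi_x)=\beta H(x)\,dM(x),\tag{11}$$

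where $\operatorname{Ent}(\cdot|\cdot)$ is relative entropy.

Under $W(\cdot|\pi)$ the graph can be explored one half-edge at a time. Suppose the entries of $\pi$ are bounded below and at most a small fraction $\zeta$ of the half-edges has been used. Then a new half-edge at a spin $s$ leads to a spin $s'$ with probability $\pi(s'|s)(1+O(\zeta))$.

Let $Q_0=W(\cdot|\pi)$ with $\pi\to\pi_{x_0}$. Run the dynamics on $\mathsf G$, and call the joint law of graph and spins $Q_t$. By exploration, the neighbourhoods of two random sites under $Q_0$ are asymptotically independent samples of $\mu_{x_0}$. Influence propagates at finite speed, so the local statistics under $Q_t$ converge in probability to those of $\nu_t$.

Let $q_v$ be the $Q_t$-probability that $\sigma_v=1$, given $\mathsf G$ and the other spins. Then

$$\frac d{dt}\operatorname{Ent}(Q_t|W)=\beta h\frac d{dt}Q_t\Big(\sum_v\sigma_v\Big)-\sum_vQ_t\Big[(q_v-p_v)\ln\frac{q_v(1-p_v)}{p_v(1-q_v)}\Big].$$

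For any $w$ not depending on $\sigma_v$, the $v$th term of the last sum is at least

$$4Q_t[(q_v-p_v)^2]\ge Q_t[2w(\sigma_v-\bar\sigma_v)-w^2].$$

Take for $w$ the $\nu_t$-conditional mean of $\sigma_v-\bar\sigma_v$ given the other spins in a ball. Letting $N$ and then the radius tend to infinity shows that the sum, divided by $N$, has lower limit at least $\delta^2$.

Integrate in time, and split $\operatorname{Ent}(Q_t|W)$ by conditioning on $\pi$. Fatou's lemma and (11) give

$$\int_0^t\delta^2+\tfrac z2\operatorname{Ent}(\pi(t)|\pi_{x(t)})+\limsup_N\frac{J_N}N\le B(t).\tag{12}$$

Here $\pi(t)$ is the edge law of $\nu_t$, and $J_N$ is the mean of $\operatorname{Ent}(Q_t(\cdot|\pi)\,|\,W(\cdot|\pi))$. This proves the first claim.

For (10) one may assume that $b^{2n}B(t)$ is small, as otherwise there is nothing to prove. By (12) and Pinsker's inequality, $|\pi(t)-\pi_{x(t)}|\le cb^{-n}$.

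Choose $\iota N$ independent uniform sites, where $\iota=cb^{-2n}$, and explore their balls of radius $n$ in turn. Let $Z$ count the balls that are trees, miss all earlier balls, and display $E$. On any graph, a given ball misses the earlier ones with probability at least $1/2$. Hence

$$Q_t(Z)\ge\tfrac12\iota N(\nu_t(E)-o(1)).$$

Now consider $W(\cdot|\pi)$ with $\pi$ close to $\pi(t)$. Each exploration step has the transition probability of $\mu_{x(t)}$ up to a factor $1+O(b^{-n})$, and a ball takes $O(b^n)$ steps. So, given the earlier balls, each ball is counted with probability at most $C\mu_{x(t)}(E)$. Thus

$$\ln W(e^Z|\pi)\le C\iota N\mu_{x(t)}(E).$$

The variational inequality for relative entropy gives

$$J_N\ge\iota N\big[\tfrac12\nu_t(E)-C\mu_{x(t)}(E)-o(1)\big].$$

Together with (12), this proves (10). ∎

### *(e) The exact scalar equation*

Let $\nu=\nu_t$ belong to a regular evolution, and let $x=x(t)$. Put

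$$\varphi_u=\nu(\xi_u|\mathcal F_u),\qquad\eta=\delta+|h-H(x)|.$$

The variable $\varphi_u$ measures the departure of $\nu$ from $\mu_x$. It has the same law on every directed edge, and it has mean zero by the choice of $x$. Write $\|\cdot\|$ for the norm in $L^{5/4}(\nu)$.

**Lemma 6.** *There is $a_0>0$ such that, for $x$ near $x_*$ and all $n\ge1$,*

$$\|\varphi\|\le C\big(\eta+\nu(|\varphi|>a_0)^{4/5}\big),\tag{13}$$

$$\nu(|\varphi|>a_0)\le C^n\eta^2+C\,\nu(|X_n^u-x|>a_0/3).\tag{14}$$

*Proof.* **Approximate Gibbs property.** Let $r_n$ be the $L^2(\nu)$ norm of the conditional mean of $\sigma_u-G^u_n$, given the spins outside the first $n$ levels of $\mathbb T_u$. Then $r_1\le C\eta$.

Fix the spins outside the first $n+1$ levels. The Gibbs marginal on $u$ and its children is a measure on $2^z$ points with weights bounded below. Solving the Poisson equation for its heat-bath chain gives

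$$\sigma_u-G_{n+1}^u=d_u(\sigma_u-G_1^u)+\sum_id_i(\sigma_i-G_n^i).$$

Each coefficient $d_v$ is uniformly bounded. It depends only on the fixed spins and on those of the $z$ spins other than $\sigma_v$. Hence $r_{n+1}\le C(r_1+br_n)$, and

$$r_n\le C^n\eta .\tag{15}$$

Also,

$$|\varphi_u|\le|\nu(\sigma_u-G_n^u|\mathcal F_u)|+a_0/3+2\nu\big(|X_n^u-x|>a_0/3\,\big|\,\mathcal F_u\big).$$

Markov's inequality now proves (14) for any fixed $a_0$.

**Linearisation.** For integers $j,n\ge1$, put

$$g=1-\tanh^2(x+\beta\sigma_{\hat u}),\qquad Y_v=X_n^v-\mu_x(X_n^v|\sigma_{\hat v}),\qquad \Omega=G^u_{j+n}-g\,b^{-j}\sum_{v\text{ at depth }j}Y_v .$$

The claim is that at $x=x_*$, uniformly in $j$,

$$\sum_{w\in\mathbb T_u}\|\nabla_w\Omega\|_{L^5(\mu_x)}\le C\kappa^n .\tag{16}$$

Only sites at depths $j-1$ and $j+n$ contribute. The former enter through the centring of $Y_v$, and contribute $C\kappa^n$ in total by Lemma 1.

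For $w$ at depth $j+n$, let $X_i$ be the cavity field of order $i$ at the ancestor $i$ levels above $w$. Put

$$S_l=\sum_{i=l}^{j+n}\big(|X_i-x_*|+2\beta\rho^{i-1}\big).$$

By the mean value theorem,

$$\nabla_wG^u_{j+n}=2\beta\tanh'(\beta\sigma_{\hat u}+\tilde X_{j+n})\prod_{i<j+n}\theta'(\tilde X_i),\qquad|\tilde X_i-X_i|\le2\beta\rho^{i-1}.$$

The gradient of the subtracted term is the same expression with $\tilde X_i$ replaced by $x_*$ for $i\ge n$. Both $\ln\theta'$ and $\ln\tanh'$ have Lipschitz constant at most 2, and $\theta'(x_*)=1/b$. Hence

$$|\nabla_w\Omega|\le Cb^{-j-n}S_ne^{2S_1}.$$

Lemma 1 gives $\|S_l\|_{L^q(\mu_*)}\le C_q\kappa^l$. Since $S_1\le Cl+S_l$, it follows that $\mu_*(S_1>Cl+1)\le C_q\kappa^{ql}$ for every $q$. So every exponential moment of $S_1$ is bounded uniformly in $j,n$. Hölder's inequality and summation over the $b^{j+n}$ sites prove (16). For fixed $j,n$, the bound persists with $2C$ for $x$ near $x_*$.

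**Contraction.** Put $\Psi_v=\nu(Y_v|\mathcal F_v)$. By (5), $\|\Psi\|\le C_n\|\varphi\|$. Since $\mu_x(\Omega|\sigma_{\hat u})=\tanh(x+\beta\sigma_{\hat u})$,

$$\varphi_u=\nu(\sigma_u-G^u_{j+n}|\mathcal F_u)+g\,\nu\Big(b^{-j}\sum_v\Psi_v\Big|\mathcal F_u\Big)+\nu\big(\Omega-\mu_x(\Omega|\sigma_{\hat u})\big|\mathcal F_u\big).\tag{17}$$

The first term is bounded by (15).

For the second term, consider the map $\Psi\mapsto b^{-j}\sum_v(\Psi_v-\nu(\Psi))$ on equivariant edge functions. By (Q2), its $L^2$ norm tends to zero as $j\to\infty$, uniformly in $\nu$. Its $L^1$ norm is at most 2. By interpolation, its $L^{5/4}$ norm is at most some $\epsilon_j\to0$.

By (5), the third term is $\sum_v\nu(w_v\varphi_v|\mathcal F_u)$, where $w_v$ are the coefficients of $\Omega$. Call the outside configuration *good* if the conditional $\nu$-law of the spins down to depth $j+n$ is at most twice their conditional $\mu_x$-law. On the good event, the conditional Hölder inequality, (6) and (16) bound the norm of the third term by $C\kappa^n\|\varphi\|$.

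Applying (5) to indicator functions shows that the configuration is good whenever $\sum_v\nu(|\varphi_v|\,|\,\mathcal F_u)$, summed down to depth $j+n$, is small enough. By Markov's inequality, the bad event therefore has probability at most $C_{j,n}\nu(|\varphi|>a_0)$ for a suitable $a_0=a_0(j,n)>0$. Altogether,

$$\|\varphi-g\,\nu(\Psi)\|\le(C_n\epsilon_j+C\kappa^n)\|\varphi\|+C_{j,n}\big(\eta+\nu(|\varphi|>a_0)^{4/5}\big).$$

Since $\nu(\varphi)=0$ and $c\le g\le1$, the left side is at least $c\|\varphi\|$. Choosing first $n$ and then $j$ large proves (13). ∎

**Proposition 7.** *Let $T\le T_c$, and consider regular evolutions indexed by $\varepsilon\to0$. Suppose that on a window $t=t_\varepsilon+\varepsilon^{1-k}s$, with $s$ in a bounded interval,*

$$x(t)=x_*+\varepsilon y_\varepsilon(s),\qquad h(t)=h_*+\varepsilon^ku_\varepsilon(s),\qquad B(t)\le C\varepsilon^{k+1}.$$

*Assume that $y_\varepsilon$ is uniformly bounded, and that $u_\varepsilon$ converges uniformly to a continuous function $u$. Then the $y_\varepsilon$ are equicontinuous, and every limit solves*

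$$\frac{dy}{ds}=\gamma\,[u-H_k(y)].\tag{18}$$

*The endpoints of the interval may depend on $\varepsilon$, provided they converge.*

*Proof.* Lemma 5 gives $\int\eta^2ds\le C\varepsilon^{2k}$. Since $|\dot m|=|\nu_t(\bar\sigma_o-\sigma_o)|\le\delta$, the derivatives $y'_\varepsilon$ are bounded in $L^2$. This proves equicontinuity.

Take $n=\lfloor c\ln(1/\varepsilon)\rfloor$, with $c$ so small that every factor $C^n$ or $b^{2n}$ below is at most $\varepsilon^{-1/4}$. On a ball of radius $n$, the density of $\mu_x$ with respect to $\mu_*$ is bounded. The fields $X_n^u$ computed at $x$ and at $x_*$ differ by at most $C^n\varepsilon$. So Lemma 1, with $q$ large, gives

$$\mu_x(|X_n^u-x|>a_0/3)\le C\varepsilon^{k+1}.$$

By (10) and (14), $\nu(|\varphi|>a_0)\le C\varepsilon^{-1/4}(\eta^2+\varepsilon^{k+1})$. For $k=2,3$ one has $\frac45(k+\frac34)\ge k$. Hence (13) and Jensen's inequality give

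$$\int\|\varphi\|\,ds\le C\varepsilon^k .$$

For a local $F$, expand $F-\mu_x(F)$ as in (5), starting from a root outside its support. The root term has $\nu$-mean zero by the choice of $x$. Therefore

$$|\nu(F)-\mu_x(F)|\le\|\varphi\|\sum_v\|w_v\|_{L^5(\nu)}.$$

By (10), $\nu\le C\mu_x$ on any fixed ball once $\varepsilon$ is small. Now (6) gives

$$\limsup_{\varepsilon\to0}\varepsilon^{-k}\int|\nu_t(F)-\mu_{x(t)}(F)|\,ds\le C\sum_v\|\nabla_vF\|_{L^5(\mu_*)},\tag{19}$$

with $C$ independent of $F$. The case $q=\infty$ of (6) extends (19) to $\mathcal D$. By uniform approximation, the integral in (19) also tends to zero for every continuous $F$.

As is usual in homogenisation theory, take a time-averaged test function:

$$F=\frac1\tau\int_0^\tau P_r\sigma_o\,dr,\qquad L_{h_*}F=\frac{P_\tau\sigma_o-\sigma_o}\tau .$$

By Lemma 4 and (19), $\nu_t(F)=\mu_*(F)+\varepsilon M'(x_*)y_\varepsilon+o(\varepsilon)$ in $L^1(ds)$. Its exact equation of motion is

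$$\frac d{dt}\nu_t(F)=\mu_x\big((L_h-L_{H(x)})F\big)+(\nu_t-\mu_x)(L_{h_*}F)+(\nu_t-\mu_x)\big((L_h-L_{h_*})F\big).$$

Divide by $\varepsilon^k$ and pass to a limit $y$.

- The first term tends to $[u-H_k(y)]\,\tau^{-1}\int_0^\tau R$.
- The second has $L^1(ds)$ norm at most $C/\tau+o(1)$, by (19) and (9).
- The third tends to zero in $L^1(ds)$, because $\varepsilon^{-k}(L_h-L_{h_*})F$ converges uniformly to $u$ times a continuous function.

Thus, in the sense of distributions,

$$M'(x_*)\,y'=[u-H_k(y)]\,\frac1\tau\int_0^\tau R$$

up to a measure of mass at most $C/\tau$. Letting $\tau\to\infty$ gives (18). ∎

### *(f) Below the critical temperature*

Two further facts are needed. The first erases the memory of earlier cycles, and the second lets a reversal run to completion.

**Lemma 8.** *Let $h_1<-h_s$, $H(x_1)=h_1$ and $\iota>0$. In the constant field $h_1$, the law started from all plus is $\preceq\mu_{x_1+2\iota}$ at some finite time.*

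*Proof.* Root the tree. For a time $\tau$, freeze the levels $0,2n,4n,\dots$. Then freeze the levels $n,3n,\dots$ instead, reset all other spins to plus, and run for a further time $\tau$. By (Q3) and monotonicity, the result dominates the true law at time $2\tau$.

The result is a Markov chain of blocks. Given the spin $s$ at a site on a level $n,3n,\dots$, the $2n$ levels below it have a law $\mathsf Q_s$. As $\tau\to\infty$, the density of $\mathsf Q_s$ with respect to $\mu_{x_1}(\cdot|s)$ becomes proportional to

$$\mu_{x_1}(\text{middle level all plus}\mid s,\text{bottom level})\;\exp\Big([X_n(+)-x_1]\sum_{\text{bottom}}\sigma_v\Big).$$

Here $X_n(+)$ is the cavity field produced by a plus boundary. It tends to $x_1$ as $n\to\infty$, because $x_1$ is the only root of $H(x)=h_1$. Flipping one bottom spin changes the logarithm of the first factor by at most $4\beta\rho^{n-1}$. So for large $n$ the density is a decreasing function times $\exp(\iota\sum_{\text{bottom}}\sigma_v)$.

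By the FKG inequality, the limiting block law is dominated by a chain whose cavity field is $x_1+\iota$ at the bottom. The recursion keeps its other cavity fields in $[x_1,x_1+\iota]$. Hence the limiting law is $\preceq\mu_{x_1+\iota}(\cdot|s)$.

Every nontrivial increasing event of the finite block has strictly larger probability under $\mu_{x_1+2\iota}(\cdot|s)$. Therefore $\mathsf Q_s\preceq\mu_{x_1+2\iota}(\cdot|s)$ for some finite $\tau$. Couple the blocks from the top down. Moving the root far from the support of a local test function removes the influence of the top spin. ∎

**Lemma 9.** *Let $\nu$ be an automorphism invariant Gibbs state in the field $h_s$ whose spin correlations tend to zero with distance. Then $\nu(\sigma_o)$ equals $M(x_s)$ or $M(x_+)$.*

*Proof.* By backward martingale convergence, the cavity fields converge on each directed edge $e$ to limits $X_e\in[x_s,x_+]$. These satisfy $X_e=\beta h_s+\sum_{e'}\theta(X_{e'})$, where $e'$ runs over the $b$ successors of $e$.

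Put $V_e=\min(X_e,0)-x_s$. The function $\theta$ is strictly convex on $[x_s,0]$, with slope $1/b$ at $x_s$. Hence

$$V_e\ge\min\Big(|x_s|,\sum_{e'}[\theta(x_s+V_{e'})-\theta(x_s)]\Big)\ge\frac1b\sum_{e'}V_{e'} .$$

The second inequality is strict unless the $V_{e'}$ all equal $0$ or all equal $|x_s|$. By invariance the two outer expressions have the same mean, so equality holds almost surely.

Since $z\ge3$, the successor relation connects all directed edges. Thus either $X\equiv x_s$, or $X\ge0$ everywhere. In the latter case, iterating the recursion gives $X\equiv x_+$. The conditional mean spin given the tail is therefore the same at all sites, and equals $M(x_s)$ or $M(x_+)$. Decay of correlations makes it nonrandom. ∎

*Proof of (2).* Let $t_0$ be a time at which $h=-h_0$, and let $t_s$ be the next time at which $h=h_s$. Put $\varepsilon=\lambda^{1/3}$ and $t=t_s+s/\varepsilon$. For bounded $s$, $h=h_s+\varepsilon^2(s+o(1))$.

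**Approach to the spinodal.** Fix $h_1\in(-h_0,-h_s)$. The field is below $h_1$ for a time of order $1/f$ before $t_0$. By Lemma 8, $\nu_{t_0}\preceq\mu_{\bar x}$ for a fixed $\bar x<x_s$.

After one unit of time, any initial state dominates a product measure with a fixed positive density of plus spins. Hence $\nu_{t_0}\succeq\mu_{-X}$ for a large fixed $X$ with $H(-X)<-h_0$.

Fix a large $K$, and let $t_K$ correspond to $s=-K$. Let $x^+_K<x_s$ solve $H(x)=h(t_K)$. This constant is a supersolution on $[t_0,t_K]$, so $m<0$ there.

For a subsolution, solve $\dot x=g_-D$ from $x=-X$, where $D=h-H(x)$. Then $D\ge0$ and

$$\dot D=\dot h-g_-H'(x)D,\qquad H'(x)\ge c\sqrt{h_s-h}.$$

Hence $D\le Cf/\sqrt{h_s-h}$, apart from an exponentially decaying transient. The value $x_K^-$ of this subsolution at $t_K$ therefore satisfies $0\le x_K^+-x_K^-\le C\varepsilon/K$.

After $t_K$, the true law lies between the two regular evolutions started from $\mu_{x_K^\pm}$. Their rescaled initial values are

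$$y(-K)=-\sqrt{K/a}+O(1/K)+o(1).\tag{20}$$

It suffices to treat each of them, along a subsequence on which $y(-K)$ converges.

**Passage through the spinodal.** Both evolutions start with $H(x)\le h$, and the field increases. By Lemma 3 and monotonicity, their laws increase in time until $h=h_0$. In particular $m$ is increasing. Consequently, for bounded $s$ and any small $\varepsilon'\ge\varepsilon$,

$$B(t)\le C\varepsilon'^3\qquad\text{as long as }x(t)\le x_s+2\varepsilon'.\tag{21}$$

Proposition 7 thus applies until $y$ reaches any fixed level $\Lambda$. The limit solves

$$y'=\gamma(s+ay^2).\tag{22}$$

The substitution $y=-w'/(a\gamma w)$ gives $w''=-a\gamma^2sw$. So the solution diverges at a finite time $s_K$, the first zero of $w$ after $-K$. The time at which it reaches $\Lambda$ tends to $s_K$ as $\Lambda\to\infty$.

**Escape.** There are $\Lambda_0$ and $\varepsilon_0>0$ with the following property. If $\Lambda_0\varepsilon\le\varepsilon'\le\varepsilon_0$, a passage of $x(t)$ from $x_s+\varepsilon'$ to $x_s+2\varepsilon'$ that begins before $s=s_K+1$ takes time less than $1/(a\gamma\varepsilon')$.

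Indeed, otherwise there would be a sequence of exceptions with $\varepsilon'\to0$ and $\varepsilon/\varepsilon'\to0$. By (21), Proposition 7 would apply on the scale $\varepsilon'$, with $u=0$. It would produce a solution of $y'=a\gamma y^2$ that starts at 1 and stays at most 2 for a time $1/(a\gamma)$. No such solution exists.

Summing over doublings shows that, for large $\Lambda$, the passage from $x_s+\Lambda\varepsilon$ to $x_s+\varepsilon_0$ takes time at most $2/(a\gamma\Lambda\varepsilon)$.

Next consider the range $M(x_s+\varepsilon_0)\le m\le M(x_+)/2$. There $\delta\ge c>0$ whenever $h$ is close enough to $h_s$. To see this, note that

$$\delta^2=\sup_w\nu[2w(\sigma_o-\bar\sigma_o)-w^2],$$

where $w$ runs over local functions not depending on $\sigma_o$. So $\delta$ is lower semicontinuous in $(\nu,h)$. If it were not bounded below, a weak limit would be an invariant Gibbs state at $h_s$ with magnetisation in this range. Its correlations would decay by (Q2), contradicting Lemma 9.

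Since $m$ is monotone, $B$ is bounded. By Lemma 5 this range is therefore crossed in a bounded time. Afterwards $m$ stays positive for the rest of the half-period. Letting $\Lambda\to\infty$ shows that every zero of $m$ occurs at $s=s_K+o(1)$.

**The constant.** The solution of (22) associated with $w=\mathrm{Ai}(-(a\gamma^2)^{1/3}s)$ is negative for $s\le0$. It satisfies (20), by the standard asymptotics of $\mathrm{Ai}'/\mathrm{Ai}$. The two limiting solutions above are also negative for $s\le0$, since they start at or below the increasing curve $-\sqrt{-s/a}$ and cannot cross it.

The difference $d$ of two solutions obeys $d'=a\gamma(y_1+y_2)d$. It is therefore still $O(1/K)$ at $s=0$. Zeros of $w$ are simple, so

$$s_K\to\alpha(a\gamma^2)^{-1/3}\qquad(K\to\infty).$$

Multiplying by $\varepsilon^2=\lambda^{2/3}$ proves (2). None of the bounds depends on the initial configuration or on the cycle. ∎

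### *(g) At and above the critical temperature*

For $T\ge T_c$, Lemma 3 holds on every compact interval. As above, $\mu_{-X}\preceq\nu_t\preceq\mu_X$ for $t\ge1$ and a large fixed $X$.

*Proof of (3).* Put $\varepsilon=\lambda^{1/5}$. Measure time from the upward zero of the field as $s/\varepsilon^2$, so that $h=\varepsilon^3(s+o(1))$ for bounded $s$.

On $[-X,X]$ one has $xH(x)\ge cx^4$. Start sub- and supersolutions from $\mp X$ at $s=-K-1$. They show that the law at $s=-K$ lies between $\mu_{\mp C_K\varepsilon}$.

The regular evolutions started from these two states keep $x=O(\varepsilon)$ for bounded $s$, by Lemma 3. Integration by parts gives $B=O(\varepsilon^4)$. By Proposition 7, their limits solve

$$y'=\gamma(s-ay^3).$$

The difference $d$ of any two solutions satisfies $|d|'\le-a\gamma|d|^3/4$. Hence $d(s)^2\le2/[a\gamma(s+K)]$, whatever the initial values. This proves the existence and uniqueness of a solution on the whole line. Letting $K\to\infty$, it also proves that $m/(\varepsilon M'(0))$ converges to that solution locally uniformly.

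The substitutions $s=(a\gamma^3)^{-1/5}S$ and $y=\gamma(a\gamma^3)^{-2/5}Y$ give $Y'=S-Y^3$. The solution on the whole line is a limit of solutions started on the curve $Y=S^{1/3}$, and these stay below that curve. So $Y'\ge0$, and $(Y')'=1-3Y^2Y'$ then gives $Y'>0$. Thus $Y$ has a single zero $S_0$, and $S_0=Y'(S_0)>0$.

It remains to exclude zeros at large $|s|$. Suppose $h(t)\le-K\varepsilon^3$ in the rising half-period. The same bound held during the preceding time $\varepsilon^{-2}$. The supersolution $\dot x=-g_-[K\varepsilon^3+H(x)]$, started from $X$, becomes negative within a time $CK^{-2/3}\varepsilon^{-2}$. So $m(t)<0$ if $K$ is large. Similarly $m(t)>0$ when $h(t)\ge2K\varepsilon^3$. This proves (3). ∎

*Proof of (4).* Now $H'\ge c>0$. By Lemma 3, after an exponentially decaying transient, the law lies between the states $\mu_x$ with $x=H^{-1}(h(t))\pm Cf$. So $m$ changes sign, and its zeros have $h(t)=O(f)$.

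At such a zero, restart the two bounding states at time $t-\tau$, with $\tau$ fixed. Expand to first order in the field and in the initial value of $x$. Using the exponential decay that follows from (8), one obtains

$$0=m(t)=\int_0^\tau R(r)[h(t)-\lambda r]\,dr+O\big((1+\tau)e^{-c\tau}f\big)+o(f).$$

Letting $f\to0$ and then $\tau\to\infty$ proves (4). ∎

## IV. Concluding remarks

The low frequency coercive field of the kinetic Ising model on the Bethe lattice has been determined at all temperatures. At and below $T_c$, the laws have the forms known for a single deterministic variable [2,3]. All dynamical correlations enter through the one equilibrium number $\gamma$. It has not been evaluated in closed form, but Lemma 4 gives upper bounds $R(t)/M'(x_*)$ that decrease to it. The first of these uses $R(0)=\beta\mu_*(1-\bar\sigma_o^2)$.

The result corrects the explanation proposed in [1]: thermal fluctuations alone do not make the coercive field vanish. For the coordination number and reduced temperature used there, $z=4$ and $T=0.8T_c$, the formulae of section II give $h_c(f\to0)=h_s\approx0.167$ on the Bethe lattice.

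The physical reason is geometric. Nucleation in an arbitrarily weak field requires droplets whose surface is negligible compared with their volume, and a tree of degree at least three has none.

No claim is made here about the square lattice, where nucleation is expected to give the logarithmic law of [9]. On a finite random graph the theorem applies when the size tends to infinity before $f\to0$. Joint limits of size and frequency are not treated.
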